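\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Perfectness of the $\alpha$-Green kernels]{A capacity estimate for $\alpha$-Green potentials with application to the perfectness of the $\alpha$-Green kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fuglede and Zorii that the $\alpha$-Green kernel $g_D^\alpha$, $0<\alpha\leqslant2$, of an arbitrary domain $D\subset\mathbb R^n$, $n\geqslant3$, is perfect, i.e.\ strictly positive definite and consistent. Consistency is read off from one estimate, which bounds the potential of a measure lying near the boundary of $D$ in terms of its energy and a difference of two Riesz capacities. The proof takes from potential theory only the Riesz composition formula and Frostman's equilibrium theorem for compact sets. Only point masses are swept, and the perfectness of the Riesz kernel is obtained as a special case instead of being assumed.
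\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa(x,y):=|x-y|^{\alpha-n}$ be the Riesz kernel of order $0<\alpha\leqslant2$ on $\mathbb R^n$, $n\geqslant3$. To a domain $D$ with complement $A$, M.~Riesz \cite{R} attached the $\alpha${\it -Green kernel\/}
\begin{equation}\label{green}
g(x,y)=g_D^\alpha(x,y):=\kappa(x,y)-\int\kappa(x,z)\,d\varepsilon_y^A(z),\quad x,y\in D,
\end{equation}
where $\varepsilon_y^A$ is the unit mass at $y$ swept onto $A$.

Our purpose is to give a simple proof of the main result of Fuglede and Zorii \cite[Theorems~4.9, 4.11]{FZ}: {\it for every domain\/ $D$, the kernel\/ $g$ is perfect.} This means that non-zero signed measures have strictly positive energy (the {\it energy principle\/}), and that the mutual energy with a fixed positive measure of finite energy is vaguely continuous on the positive measures of energy ${}\leqslant1$ ({\it consistency\/}). It implies that the positive measures of finite energy form a complete metric space. No assumption is made on the size of $D$ or on its boundary.

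For $D=\mathbb R^n$ the theorem goes back to Cartan \cite{Ca} and Deny \cite{De}, and for classical Green kernels to Edwards \cite{E}. A partial result for $\alpha<2$ appeared in \cite{DFHSZ}. In \cite{FZ}, positive definiteness is derived from a maximum principle for $g$ through a theorem of Ninomiya and Choquet, and strictness is quoted from earlier work. Consistency is obtained there by constructing a dense set of measures whose Green potentials are continuous and of compact support. That construction uses the perfectness of $\kappa$, the balayage of general measures and its integral representation,\footnote{On a later correction to the proof of this representation, see \cite[Remark~1.3]{Z}.} the domination principle for $\kappa$, the continuity principles for $\kappa$ and $g$, and an exhaustion of $D$ whose regularity is checked by Wiener's criterion. One can also approach completeness through Markov processes or Dirichlet forms, cf.\ \cite{GR} and \cite[Sections~2.2, 4.4]{FOT}. One must then know that the form of the stable process killed outside $D$ is regular, and match its potentials and energies with those of the kernel (\ref{green}).

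The present proof needs none of these tools. It rests on the following estimate (Lemma~\ref{key}). If $F\supset A$ is closed, $y\notin F$, and $\nu\geqslant0$ is carried by $F\cap D$, then
\begin{equation}\label{intro}
g\nu(y)^2\leqslant\bigl[c_\kappa(F_y^*)-c_\kappa(A_y^*)\bigr]\,g(\nu,\nu).
\end{equation}
Here $c_\kappa$ is the Riesz capacity, and $F_y^*$, $A_y^*$ are the {\it compact\/} sets obtained from $F$, $A$ by inversion about $y$. As $F$ shrinks to $A$ the bracket tends to $0$, since capacity is continuous along decreasing sequences of compact sets. Thus mass of bounded energy escaping to the boundary, or to infinity, leaves no potential behind, and consistency follows. Irregular boundary points never enter the argument.

Section~\ref{sec2} contains the definitions and the two classical facts that we use. In Section~\ref{sec3} we construct $\varepsilon_y^F$ by Riesz's method. In Section~\ref{sec4} the energy principle and (\ref{intro}) are obtained as two instances of one Cauchy--Schwarz inequality in $L^2(\mathbb R^n)$, and the main result is then proved as Theorem~\ref{main}.

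Several ingredients are borrowed. Lemma~\ref{iso} is a form of the known expression of the Green energy of $\nu$ as the Riesz energy of $\nu-\nu^A$, see \cite{DFHSZ} and \cite[Lemma~4.5]{FZ}; an $L^2$ version is deduced from perfectness in \cite[Theorem~5.1]{FZ2}. Writing test functions as potentials is a standard device \cite[Lemma~1.1]{L}. So is checking consistency on a dense set of measures \cite{Ca,Fu}, and sweeping onto the complements of an exhaustion of $D$ is done in \cite{FZ}. Our contribution is to replace the construction of compactly supported potentials by the pointwise estimate (\ref{intro}), which is in the spirit of the reproducing kernel inequalities of Bergman and Schiffer \cite{BS}.

\section{Basic notions and classical facts}\label{sec2}

\subsection{Energies, capacities, perfect kernels}

Let $X\subset\mathbb R^n$ be open, and let $k:X\times X\to[0,+\infty]$ be symmetric and lower semicontinuous (l.s.c.). For Radon measures on $X$ we write
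\[k\mu(x):=\int k(x,y)\,d\mu(y),\quad k(\mu,\nu):=\iint k(x,y)\,d\mu(x)\,d\nu(y).\]
The class $\mathcal E_k$ consists of the signed measures $\mu$ with $k(|\mu|,|\mu|)<+\infty$. Its positive members form $\mathcal E_k^+$. Those among them carried by a Borel set $Q$ form $\mathcal E_k^+(Q)$, and those with $k(\mu,\mu)\leqslant1$ form $\mathcal E_k^\circ$. The {\it vague\/} topology is that of pointwise convergence on $C_0(X)$, the continuous functions of compact support. Since $k$ is positive and l.s.c., the energy $k(\mu,\mu)$ is vaguely l.s.c.\ on positive measures.

The {\it capacity\/} $c_k(Q)$ is the reciprocal of the infimum of the energies of the probability measures carried by $Q$. A property holds {\it nearly everywhere\/} (n.e.) if it fails only on a set of capacity $0$. A Borel set has capacity $0$ exactly when it is negligible for all $\mu\in\mathcal E_k^+$.

The kernel is {\it positive definite\/} if $k(\mu,\mu)\geqslant0$ on $\mathcal E_k$, and {\it strictly\/} so if equality occurs only for $\mu=0$. The seminorm $\|\mu\|_k:=\sqrt{k(\mu,\mu)}$ then defines the {\it strong\/} topology.

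\begin{definition}[\cite{Fu,FZ}]
A positive definite kernel $k$ is {\it consistent\/} if $k(\lambda,\cdot)$ is vaguely continuous on $\mathcal E_k^\circ$ for each $\lambda\in\mathcal E_k^+$. It is {\it perfect\/} if, in addition, it is strictly positive definite.
\end{definition}

\subsection{The Riesz composition formula}

For a suitable constant $C>0$, the function $q(x):=C|x|^{\alpha/2-n}$ satisfies $(q*q)(x)=|x|^{\alpha-n}$, and its Fourier transform $\widehat q$ is a positive multiple of $|\xi|^{-\alpha/2}$; see \cite{R} or \cite[Chapter~I, Section~1]{L}. Put $T\sigma:=q*\sigma$. By Tonelli's theorem, $T$ maps $\mathcal E_\kappa$ into the real Hilbert space $L^2=L^2(\mathbb R^n)$, and
\begin{equation}\label{T}
\langle T\sigma,T\tau\rangle=\kappa(\sigma,\tau)\quad\text{for all \ }\sigma,\tau\in\mathcal E_\kappa.
\end{equation}
We note two consequences. First, for standard mollifiers $\rho_t\geqslant0$ and $\sigma\in\mathcal E_\kappa^+$,
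\begin{equation}\label{moll}
\|\sigma*\rho_t-\sigma\|_\kappa=\|(T\sigma)*\rho_t-T\sigma\|_{L^2}\to0\quad\text{as \ }t\to0.
\end{equation}
Second, for each $f\in C_0^\infty(\mathbb R^n)$ there is $\varphi_f\in L^2$ with
\begin{equation}\label{test}
\int f\,d\sigma=\langle\varphi_f,T\sigma\rangle\quad\text{for all \ }\sigma\in\mathcal E_\kappa.
\end{equation}
Indeed, $\widehat f/\widehat q\in L^1\cap L^2$ is the Fourier transform of a real function $\varphi_f\in L^\infty\cap L^2$. As $q\in L^1+L^2$, the function $q*\varphi_f$ is continuous and has Fourier transform $\widehat f$. So it equals $f$ everywhere, and Fubini's theorem gives (\ref{test}).

\subsection{Frostman's theorem}

Every compact set $K\subset\mathbb R^n$ carries an {\it equilibrium measure\/} $\gamma_K\in\mathcal E_\kappa^+(K)$, which satisfies
\begin{equation}\label{frost}
\gamma_K(K)=\|\gamma_K\|_\kappa^2=c_\kappa(K),\quad\kappa\gamma_K=1\text{ \ n.e.\ on }K,\quad\kappa\gamma_K\leqslant1\text{ \ on }\mathbb R^n;
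\end{equation}
see \cite{Fr} or \cite[Chapter~II, Section~1]{L}.\footnote{The measure is found by vague compactness, so no completeness theorem is involved. If $c_\kappa(K)=0$, then $\gamma_K=0$.} We also recall that, for compact sets,
\begin{equation}\label{right}
K_j\downarrow K\quad\text{implies}\quad c_\kappa(K_j)\downarrow c_\kappa(K).
\end{equation}
In fact, $\ell:=\lim c_\kappa(K_j)\geqslant c_\kappa(K)$. If $\ell>0$, a vague cluster point of the measures $\gamma_{K_j}/c_\kappa(K_j)$ is a probability measure on $K$ of energy ${}\leqslant1/\ell$, whence $c_\kappa(K)\geqslant\ell$.

\section{$\alpha$-Riesz sweeping of a point mass}\label{sec3}

The contents of this section are classical, cf.\ \cite{R} and \cite[Chapter~IV, Section~5]{L}. We include the proofs.

Let $F\subset\mathbb R^n$ be closed and $y\notin F$. Write $x^*:=y+(x-y)/|x-y|^2$ for $x\ne y$. The set
\[F_y^*:=\{x^*:\ x\in F\}\cup\{y\}\]
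is compact. The {\it Kelvin transform\/} $\sigma^*$ of a positive Borel measure $\sigma$ on $\mathbb R^n\setminus\{y\}$ is the image of $\kappa(\cdot,y)\,\sigma$ under $x\mapsto x^*$. From $|x^*-z^*|=|x-z|/(|x-y||z-y|)$ one gets $\sigma^{**}=\sigma$ and
\begin{equation}\label{kelvin}
\sigma^*(\mathbb R^n)=\kappa\sigma(y),\quad\kappa\sigma^*(x)=\kappa(x,y)\,\kappa\sigma(x^*)\ \ (x\ne y),\quad\kappa(\sigma^*,\tau^*)=\kappa(\sigma,\tau).
\end{equation}
The measure $\gamma:=\gamma_{F_y^*}$ has finite energy, hence no atom at $y$. The {\it swept measure\/} is $\varepsilon_y^F:=\gamma^*$.

\begin{lemma}\label{sweep}
The measure\/ $\varepsilon_y^F$ belongs to\/ $\mathcal E_\kappa^+(F)$, has mass\/ ${}\leqslant1$, and satisfies\/ $\kappa\varepsilon_y^F\leqslant\kappa(\cdot,y)$. Moreover,
\begin{align}
\|\varepsilon_y^F\|_\kappa^2&=c_\kappa(F_y^*),\label{norm}\\
\kappa(\varepsilon_y^F,\sigma)&=\kappa\sigma(y)\quad\text{for all \ }\sigma\in\mathcal E_\kappa^+(F).\label{repr}
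\end{align}
\end{lemma}

\begin{proof}
Everything but (\ref{repr}) is immediate from (\ref{frost}) and (\ref{kelvin}). If $\sigma\in\mathcal E_\kappa^+(F)$, then $\sigma^*$ has finite energy and is carried by the compact set $F_y^*$; in particular, its mass is finite. Hence $\kappa\gamma=1$ $\sigma^*$-a.e., and $\kappa(\gamma^*,\sigma)=\kappa(\gamma,\sigma^*)=\sigma^*(\mathbb R^n)=\kappa\sigma(y)$.
\end{proof}

\begin{remark}
This is the same measure as in \cite{FZ}. There it is specified by $\kappa(\varepsilon_y^F,\lambda)=\kappa\lambda^F(y)$ for all $\lambda\in\mathcal E_\kappa^+$, where $\lambda^F\in\mathcal E_\kappa^+(F)$ has the same potential as $\lambda$ n.e.\ on $F$. Our measure meets this condition, since $\kappa(\varepsilon_y^F,\lambda)=\kappa(\varepsilon_y^F,\lambda^F)=\kappa\lambda^F(y)$ by (\ref{repr}).
\end{remark}

\begin{lemma}\label{cont}
The function\/ $h_F(x,y):=\kappa\varepsilon_y^F(x)$, $x,y\notin F$, is finite and jointly continuous, and
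\begin{equation}\label{gram}
h_F(x,y)=\kappa(\varepsilon_x^F,\varepsilon_y^F).
\end{equation}
\end{lemma}

\begin{proof}
Identity (\ref{gram}) is a case of (\ref{repr}), and shows that $h_F$ is finite and symmetric. The functions $\kappa(\cdot,z)$, $z\in F$, are equicontinuous at each point outside $F$. As $\varepsilon_y^F$ has mass ${}\leqslant1$, so are the functions $h_F(\cdot,y)$, $y\notin F$. Joint continuity follows by symmetry.
\end{proof}

\section{Perfectness of the $\alpha$-Green kernel}\label{sec4}

Let $D\subset\mathbb R^n$ be any non-empty open set, $A:=\mathbb R^n\setminus D$, and $g:=\kappa-h_A$ as in (\ref{green}). By Lemmas~\ref{sweep} and~\ref{cont}, $g$ is symmetric and l.s.c., and $0\leqslant g\leqslant\kappa$. Since $h_A$ is locally bounded, a measure with compact support in $D$ lies in $\mathcal E_g$ if and only if it lies in $\mathcal E_\kappa$. Such measures form a linear space, denoted by $\mathcal E_c$.

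Fix open sets $D_j\uparrow D$ with compact closures in $D$, and write $\nu_j$ for the trace of a measure $\nu$ on $D_j$.

\subsection{The energy principle}

Put $e_x:=T\varepsilon_x^A\in L^2$ for $x\in D$.

\begin{lemma}\label{iso}
The kernel\/ $g$ is positive definite, $\mathcal E_g$ is a linear space, and\/ $\nu_j\to\nu$ strongly for each\/ $\nu\in\mathcal E_g$. If\/ $\varphi\in L^2$ is orthogonal to every\/ $e_x$, $x\in D$, then
\begin{equation}\label{CS}
|\langle\varphi,T\nu\rangle|\leqslant\|\varphi\|_{L^2}\|\nu\|_g\quad\text{for all \ }\nu\in\mathcal E_c.
\end{equation}
Furthermore, $\|\nu\|_g\leqslant\|\nu\|_\kappa$ for all\/ $\nu\in\mathcal E_c$.
\end{lemma}

\begin{proof}
By (\ref{T}) and (\ref{gram}), $\langle e_x,e_y\rangle=h_A(x,y)$. Hence $x\mapsto e_x$ is continuous from $D$ to $L^2$, and for $\nu\in\mathcal E_c$ we may form the vector $w:=\int e_y\,d\nu(y)$. Both $\langle T\nu,e_y\rangle$ and $\langle w,e_y\rangle$ equal $\int h_A(x,y)\,d\nu(x)$. Integrating in $y$ gives $\langle T\nu,w\rangle=\|w\|_{L^2}^2=h_A(\nu,\nu)$, so that
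\[g(\nu,\nu)=\|T\nu\|_{L^2}^2-\|w\|_{L^2}^2=\|T\nu-w\|_{L^2}^2.\]
Thus $0\leqslant g(\nu,\nu)\leqslant\|\nu\|_\kappa^2$, and (\ref{CS}) holds because $\langle\varphi,T\nu\rangle=\langle\varphi,T\nu-w\rangle$.

For $\mu,\nu\in\mathcal E_g^+$, the Cauchy--Schwarz inequality for $\mu_j,\nu_j\in\mathcal E_c$ and monotone convergence give $g(\mu,\nu)^2\leqslant g(\mu,\mu)\,g(\nu,\nu)<+\infty$. So $\mathcal E_g$ is a linear space. For $\nu\in\mathcal E_g$, dominated convergence gives $g(\nu,\nu)=\lim g(\nu_j,\nu_j)\geqslant0$ and $g(\nu-\nu_j,\nu-\nu_j)\to0$.
\end{proof}

\begin{theorem}\label{energy}
{\rm(Energy principle)} For all\/ $f\in C_0^\infty(D)$ and\/ $\nu\in\mathcal E_g$,
\begin{equation}\label{dual}
\Bigl|\int f\,d\nu\Bigr|\leqslant\|\varphi_f\|_{L^2}\|\nu\|_g.
\end{equation}
In particular, $\|\nu\|_g=0$ only if\/ $\nu=0$.
\end{theorem}

\begin{proof}
Since $f$ vanishes on $A$, (\ref{test}) gives $\langle\varphi_f,e_x\rangle=\int f\,d\varepsilon_x^A=0$ for all $x\in D$. By (\ref{test}) and (\ref{CS}), inequality (\ref{dual}) holds for each $\nu_j$. Let $j\to\infty$.
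\end{proof}

\subsection{The capacity estimate. Consistency}

\begin{lemma}\label{key}
Let\/ $F\supset A$ be closed in\/ $\mathbb R^n$, and let\/ $y\notin F$. Then
\[g\nu(y)\leqslant\bigl[c_\kappa(F_y^*)-c_\kappa(A_y^*)\bigr]^{1/2}\,\|\nu\|_g\quad\text{for all \ }\nu\in\mathcal E_g^+(F\cap D).\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\nu\in\mathcal E_c$. Put $\varphi:=T\varepsilon_y^F-e_y$. By (\ref{T}) and (\ref{repr}),
\[\langle\varphi,T\sigma\rangle=\kappa\sigma(y)-\kappa(\varepsilon_y^A,\sigma)\quad\text{for all \ }\sigma\in\mathcal E_\kappa^+(F).\]
For $\sigma=\nu$ the right-hand side is $g\nu(y)$. For $\sigma=\varepsilon_x^A$ it is $0$, by (\ref{repr}) for the set $A$. Hence $\varphi$ is orthogonal to every $e_x$, and (\ref{CS}) yields $g\nu(y)\leqslant\|\varphi\|_{L^2}\|\nu\|_g$. Finally, since $\varphi\perp e_y$, Pythagoras' theorem and (\ref{norm}) give $\|\varphi\|_{L^2}^2=c_\kappa(F_y^*)-c_\kappa(A_y^*)$.
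\end{proof}

\begin{theorem}\label{main}
The kernel\/ $g=g_D^\alpha$ is perfect.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{energy}, it remains to show that $g(\lambda,\cdot)$ is vaguely continuous on $\mathcal E_g^\circ$ for each $\lambda\in\mathcal E_g^+$.

Put $F_j:=\mathbb R^n\setminus D_j$ and, for $y\in D_j$,
\[\delta_j(y):=\bigl[c_\kappa\bigl((F_j)_y^*\bigr)-c_\kappa(A_y^*)\bigr]^{1/2}=\bigl[h_{F_j}(y,y)-h_A(y,y)\bigr]^{1/2}.\]
The function $\delta_j$ is continuous on $D_j$ by Lemma~\ref{cont}. Since $(F_j)_y^*\downarrow A_y^*$, we have $\delta_j(y)\downarrow0$ by (\ref{right}). Choose $\chi_j\in C_0(D)$ with $0\leqslant\chi_j\leqslant1$ and $\chi_j=1$ on $D_j$.

Suppose first that $\lambda$ has a density in $C_0(D)$. Then $u:=g\lambda=\kappa\lambda-h_A\lambda$ is continuous on $D$. For every $\mu\in\mathcal E_g^\circ$, the measure $(1-\chi_j)\mu$ lies in $\mathcal E_g^\circ$ and is carried by $F_j\cap D$. As soon as $D_j$ contains the support of $\lambda$, Lemma~\ref{key} therefore gives
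\[0\leqslant g(\lambda,\mu)-\int\chi_ju\,d\mu=g\bigl(\lambda,(1-\chi_j)\mu\bigr)\leqslant\int\delta_j\,d\lambda.\]
The last integral does not depend on $\mu$, and it tends to $0$ by dominated convergence. So $g(\lambda,\cdot)$ is the uniform limit on $\mathcal E_g^\circ$ of the functions $\mu\mapsto\int\chi_ju\,d\mu$. These are vaguely continuous because $\chi_ju\in C_0(D)$, and hence so is $g(\lambda,\cdot)$.

Any $\lambda\in\mathcal E_g^+$ is a strong limit of positive measures $\lambda'$ with densities in $C_0(D)$. Indeed, $\lambda_j\to\lambda$ and $\lambda_j*\rho_t\to\lambda_j$ strongly in $\mathcal E_g$, by Lemma~\ref{iso} and (\ref{moll}). Since $|g(\lambda,\mu)-g(\lambda',\mu)|\leqslant\|\lambda-\lambda'\|_g$ for $\mu\in\mathcal E_g^\circ$, the function $g(\lambda,\cdot)$ is again a uniform limit of vaguely continuous functions.
\end{proof}

\begin{remark}
If $D=\mathbb R^n$, then $A_y^*=\{y\}$, $\varepsilon_y^A=0$ and $g=\kappa$. The argument thus also proves the theorem of Cartan and Deny for $0<\alpha\leqslant2$.
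\end{remark}

\subsection{Completeness. Equilibrium measures}

We end by deducing the two consequences that motivate the theorem in \cite{FZ}. The first is standard for perfect kernels \cite{Fu}.

\begin{corollary}
Every strong Cauchy sequence\/ $(\mu^i)$ in\/ $\mathcal E_g^+$ converges, both strongly and vaguely, to some\/ $\mu\in\mathcal E_g^+$.
\end{corollary}

\begin{proof}
After scaling, all $\mu^i$ lie in $\mathcal E_g^\circ$. By (\ref{dual}), $\int f\,d\mu^i$ converges for every $f\in C_0^\infty(D)$. Being positive, the $\mu^i$ therefore have a vague limit $\mu$, and $\mu\in\mathcal E_g^\circ$ by lower semicontinuity. By consistency,
\[\|\mu^i-\mu\|_g^2=\lim_{l\to\infty}g(\mu^i-\mu,\mu^i-\mu^l)\leqslant\|\mu^i-\mu\|_g\,\sup_{l\geqslant i}\|\mu^i-\mu^l\|_g,\]
and so $\mu^i\to\mu$ strongly.
\end{proof}

The second consequence calls for two more classical results, which played no part above.
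\begin{itemize}
\item[(a)] For a perfect kernel $k$ and a closed set $Q$ with $c_k(Q)<+\infty$, there is $\gamma\in\mathcal E_k^+(Q)$ such that $\gamma(Q)=\|\gamma\|_k^2=c_k(Q)$, $k\gamma\geqslant1$ n.e.\ on $Q$, and $k\gamma\leqslant1$ on the support of $\gamma$ \cite[Theorem~4.1]{Fu}.
\item[(b)] If $\mu,\sigma\in\mathcal E_\kappa^+$, $a\geqslant0$ is a constant, and $\kappa\mu\leqslant\kappa\sigma+a$ $\mu$-a.e., then $\kappa\mu\leqslant\kappa\sigma+a$ on $\mathbb R^n$ \cite[Theorems~1.27, 1.29]{L}.
\end{itemize}
Within $D$, `n.e.' has the same meaning for $g$ as for $\kappa$, because the two kernels have the same compactly supported measures of finite energy.

\begin{corollary}
If\/ $Q$ is relatively closed in\/ $D$ and\/ $c_g(Q)<+\infty$, then exactly one\/ $\gamma\in\mathcal E_g^+(Q)$ has\/ $g\gamma=1$ n.e.\ on\/ $Q$. It satisfies\/ $\gamma(Q)=\|\gamma\|_g^2=c_g(Q)$ and\/ $g\gamma\leqslant1$ on\/ $D$.
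\end{corollary}

\begin{proof}
Take $\gamma$ from (a) with $k=g$. For existence it suffices to show that $g\gamma_j(x)\leqslant1$ for all $j$ and all $x\in D$. Let $\eta>0$. By Lemma~\ref{cont}, the integral $h_A\gamma_j$ is within $\eta$ of a Riemann sum $\sum a_ih_A(\cdot,y_i)$, $a_i\geqslant0$, on the compact set $\overline{D_j}\cup\{x\}$. This sum is $\kappa\sigma$, where $\sigma:=\sum a_i\varepsilon_{y_i}^A$. Since $g\gamma_j\leqslant1$ $\gamma_j$-a.e., we get $\kappa\gamma_j\leqslant\kappa\sigma+1+\eta$ $\gamma_j$-a.e., and hence at $x$ by (b). Thus $g\gamma_j(x)\leqslant1+2\eta$, and we let $\eta\to0$.

If also $\gamma'\in\mathcal E_g^+(Q)$ has $g\gamma'=1$ n.e.\ on $Q$, then $g\gamma=g\gamma'$ $(\gamma+\gamma')$-a.e. So $\|\gamma-\gamma'\|_g=0$, and $\gamma=\gamma'$ by Theorem~\ref{energy}.
\end{proof}

\end{document}
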